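\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LMac}{\mathcal L_{\rm Mac}}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Henselian valuation rings as sumsets]{Henselian valuation rings as sumsets:\\ an elementary proof of the Fehm--Prestel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehm and Prestel proved, non-constructively, that $p$-henselian valuation rings with finite, Hilbertian, or PAC but not $p$-closed residue field are uniformly existentially definable in the Macintyre language. We give a one-page elementary proof, which produces an explicit formula with a single quantifier. A second short argument proves their two definability theorems involving the value group, again with explicit formulas.
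\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $(K,v)$ is a valued field with valuation ring $\cO$, maximal ideal $\fm$, residue field $F$ and value group $\Gamma$. For a field $E$ we write $E^p$ for the set of $p$-th powers (including $0$), $E^{\times p}$ for the nonzero ones, and $E(p)$ for the maximal Galois pro-$p$ extension. The valuation $v$ is \emph{$p$-henselian} if it extends uniquely to $K(p)$. Henselian valuations are $p$-henselian for all $p$. The Macintyre language $\LMac$ is the ring language with predicates $P_n$ for the $n$-th powers. All formulas are parameter-free.

For any field $E$ put
\[
T(E)=\Bigl\{\frac1{1-u}: u\in E\setminus E^p\Bigr\}
=\{t\in E^\times: 1-t^{-1}\notin E^p\},
\qquad T_0(E)=T(E)\cup\{0,1\}.
\]
The set $T(E)$ is defined by the quantifier-free formula $\tau(t):=\neg P_p(t^p-t^{p-1})$.

\begin{theorem}\label{main}
Let $(K,v)$ be $p$-henselian. Suppose that $K$ contains a primitive $p$-th root of unity $\zeta_p$, that $\ch F\ne p$, and that
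\begin{enumerate}
\item[(a)] $F$ is finite, or
\item[(b)] $F$ is Hilbertian, or
\item[(c)] $F$ is pseudo-algebraically closed (PAC) and $F(p)\ne F$.
\end{enumerate}
Then $\cO=T_0(K)+T(K)$. Hence $\cO$ is defined by
\[
\exists y\,\bigl[(y^2=y\ \vee\ \tau(y))\ \wedge\ \tau(x-y)\bigr].
\]
\end{theorem}

The main theorem of Fehm and Prestel \cite[Theorem 2.7]{FP} states that, under exactly these hypotheses, some existential formula using only $P_p$ defines $\cO$ uniformly. The henselian case with $p=2$ is \cite[Theorem 1.3]{FP}. As an example of Theorem~\ref{main}, for every odd prime $\ell$ and every $x\in\Q_\ell$,
\[
x\in\Z_\ell\iff x=y+z\text{ for some $y,z$ such that neither $y^2-y$ nor $z^2-z$ is a nonzero square.}
\]

\subsection*{Previous proofs}
Cluckers, Derakhshan, Leenknegt and Macintyre \cite{CDLM} treated henselian fields with finite or pseudo-finite residue field. They write elements of $\cO$ as $a+b+cd$, using the Chatzidakis--van den Dries--Macintyre theory of definable sets in pseudo-finite fields. They reach large finite fields by compactness, and small ones by a separate construction.

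To my knowledge, the only previous proof of the full theorem is that of \cite{FP}. It gives no formula, and it rests on:
\begin{itemize}
\item Prestel's model-theoretic criterion for definability \cite{Pr};
\item the axiomatizability of the class in question, which for finite residue fields uses Ax's theory of finite fields and hence the Weil bounds;
\item Koenigsmann's comparison theorem for $p$-henselian valuations \cite{K95};
\item the density of a valued PAC field in its algebraic closure;
\item the facts that a Hilbertian field is not $p$-closed and, in this setting, has no nontrivial $p$-henselian valuation.
\end{itemize}
Existential definitions in the ring language are studied in \cite{Fe,AF}, and Anscombe and Boissonneau \cite{AB} recently gave one with a single quantifier for each fixed finite residue field. These do not give Theorem~\ref{main}: no existential ring formula defines $\Z_\ell$ in $\Q_\ell$ for all large $\ell$ \cite[Theorem 5]{CDLM}.

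\subsection*{What is new}
Our proof of Theorem~\ref{main}, which is all of Section~\ref{s:main}, uses none of the five ingredients above. It needs only Hensel's lemma, basic field theory, the pigeonhole principle, and the definitions of ``Hilbertian'' and ``PAC''. The formula is explicit, and its one quantifier cannot be removed (Proposition~\ref{qf}).

Section~\ref{s:value} derives the other two positive theorems of \cite{FP} from one short lemma. The universal definition of \cite[Theorem 2.8]{FP}, previously non-constructive, becomes explicit. The $\exists^3\forall^{2p^2}$ ring formula of \cite[Proposition 3.6]{FP} for discrete $p$-regular value groups is replaced by an $\exists^1\forall^3$ formula. The same formula covers the dense case, for which \cite{FP} invokes a different definition due to Hong \cite{Ho}. For completeness, Section~\ref{s:neg} also gives a shortened verification of the negative theorem of \cite{FP}; the construction there is theirs.

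\subsection*{Sources of ideas}
The plan of finding a definable subset of $\cO$ whose residues generate $F$ in boundedly many steps is that of \cite{Po,CDLM,Fe}. Our set $T$ is a variant of the set $\{x:P_p(p^p+x)\wedge\neg P_p(x)\}$ of \cite{CDLM}, and of Fehm's sets of reciprocals of polynomial values \cite{Fe}. Both papers also apply the PAC property to auxiliary curves. For $p=2$ and odd $q$, the map $t\mapsto 4t-2$ carries $T(\mathbb F_q)$ onto Poonen's set $U_q$. Poonen proved $U_q+U_q=\mathbb F_q$ for $q>11$ using the Hasse bound \cite[Lemma 2.3]{Po}. Koenigsmann \cite{K16} handled the odd primes up to $11$ by adjoining the residues $\pm2$ and checking cases. We observe that once these two points are adjoined, counting suffices for every $q$.

\section{Proof of Theorem \ref{main}}\label{s:main}

We recall the definitions from \cite[Chapters 11 and 12]{FJ}. A field $F$ is \emph{PAC} if every absolutely irreducible variety over $F$ has an $F$-point. It is \emph{Hilbertian} if, given finitely many irreducible separable polynomials $g_i\in F(X)[Y]$, there are infinitely many $t\in F$ for which all $g_i(t,Y)$ are defined and irreducible over $F$. Recall also that over any field, $Y^p-h$ is irreducible if and only if $h$ is not a $p$-th power.

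We use the standard form of Hensel's lemma for $p$-henselian fields \cite[Theorem 4.2.3]{EP}:
\begin{itemize}
\item[(H)] If a monic $g\in\cO[Y]$ splits in $K(p)$ and its reduction has a simple root $\bar a\in F$, then $g$ has a root in $K$.
\end{itemize}
(Exactly one root of $g$ has residue $\bar a$. The Galois group of $K(p)/K$ preserves the unique extension of $v$, so it fixes that root.)

Assume the hypotheses of Theorem~\ref{main}. Applying (H) to $Y^p-u$ for $u\in1+\fm$ gives
\begin{equation}\label{units}
1+\fm\subseteq K^p .
\end{equation}
Also $F$ contains a primitive $p$-th root of unity, since $Y^p-1$ splits over $\cO$ and is separable over $F$.

\subsection*{Step 1: $F=T_0(F)+T(F)$}
Fix $a\in F$.

\smallskip
(a) \emph{$F$ has $q$ elements.} The subgroup $F^{\times p}$ has index $p$ in $F^\times$, so $|T(F)|=|F\setminus F^p|\ge (q-1)/2$. As $0,1\notin T(F)$, we get $|T_0(F)|+|T(F)|\ge q+1$. Hence $T_0(F)$ meets $a-T(F)$.

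\smallskip
(b) \emph{$F$ is Hilbertian.} Let $h(X)=X^{p-1}(X-1)$. Both $h(X)$ and $h(a-X)$ have a simple zero, so $Y^p-h(X)$ and $Y^p-h(a-X)$ are irreducible and separable over $F(X)$. Choose $t\in F$ at which both remain irreducible. Then $t$ and $a-t$ lie in $T(F)$.

\smallskip
(c) \emph{$F$ is PAC and $F(p)\neq F$.} By Kummer theory there is $c\in F\setminus F^p$. If $a=1$, then $a=\frac1{1-c}+\frac1{1-c^{-1}}$. If $a=0$ and $\ch F=2$, then $a=\frac1{1-c}+\frac1{1-c}$. In all other cases we find $y,z\in F^\times$ with
\[
\frac1{1-cy^p}+\frac1{1-cz^p}=a,
\]
which suffices because both summands lie in $T(F)$. The denominators never vanish on $F$, and clearing them gives the equivalent equation
\begin{equation}\label{curve}
cA(y)z^p=B(y),\qquad\text{where } A=acY^p-(a-1),\quad B=(a-1)cY^p-(a-2).
\end{equation}
The polynomials $A,B$ are coprime, since $aB-(a-1)A=1$. If $a\ne0,1$, then $A$ has a simple zero in $F^{\rm alg}$. If $a=0$ and $\ch F\ne2$, then $B=2-cY^p$ has one. In either case $B/(cA)$ is not a $p$-th power in $F^{\rm alg}(Y)$. By Gauss's lemma, the plane curve \eqref{curve} is absolutely irreducible. It is not a coordinate axis, so its open subset $yz\ne0$ is an absolutely irreducible variety and has an $F$-point.

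\subsection*{Step 2: lifting}
If $v(t)<0$, then $1-t^{-1}\in K^p$ by \eqref{units}. Thus $T_0(K)\subseteq\cO$, and so $T_0(K)+T(K)\subseteq\cO$.

Conversely, every $t\in\cO$ with $\bar t\in T(F)$ lies in $T(K)$. Indeed, a $p$-th root of $t^p-t^{p-1}$ in $K$ would lie in $\cO$ and reduce to a $p$-th root of $\bar t^{\,p}-\bar t^{\,p-1}$. In particular, every element of $T_0(F)$ has a lift in $T_0(K)$. Given $x\in\cO$, Step 1 therefore provides $y\in T_0(K)$ with $\bar x-\bar y\in T(F)$. Then $x-y\in T(K)$. \qed

\section{The theorems involving the value group}\label{s:value}

Let $f\in\Z[Y]$ be monic of degree $p$, and suppose that
\begin{equation}\label{star}
\fm\subseteq f(K).
\end{equation}
This holds in each of the following cases, of which (i) and (ii) make up the setting of \cite[\S3]{FP}:
\begin{enumerate}
\item[(i)] $v$ is $p$-henselian, $\zeta_p\in K$, $\ch F\ne p$, and $f=Y^p-1$;
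\item[(ii)] $v$ is $p$-henselian, $p=2$ or $p=\ch K$, and $f=Y^p-Y$;
\item[(iii)] $v$ is henselian and $f=Y^p-Y$.
\end{enumerate}
Indeed, for $b\in\fm$ the reduction of $f-b$ has the simple root $1$ in case (i), and the simple root $0$ otherwise. In (i) and (ii), $f-b$ is a Kummer, quadratic or Artin--Schreier polynomial and splits in $K(p)$, so (H) applies. In (iii) the usual Hensel lemma applies.

Like the definitions of J.~Robinson, Ax \cite{Ax}, Hong \cite{Ho} and \cite{FP}, ours exploit the following fact:
\begin{equation}\label{neg}
v(f(y))\le0\ \Longrightarrow\ v(f(y))\in p\Gamma .
\end{equation}
It holds because such a value equals $0$ if $y\in\cO$, and $pv(y)$ if $y\notin\cO$. We decide whether $x\in\cO$ by asking which cosets of $K^{\times p}$ meet the set
\[
W_x=\{f(y): y,z\in K,\ x^{2p}f(y)f(z)=1\}\subseteq K^\times .
\]

\begin{lemma}\label{W}
Assume \eqref{star}.
\begin{enumerate}
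\item[(A)] If $x\in\cO$, then $v(W_x)\subseteq p\Gamma$.
\item[(B)] If $x\notin\cO$, let $H\neq0$ be the smallest convex subgroup of $\Gamma$ containing $v(x)$. Then $W_x$ meets every coset $aK^{\times p}$ with $v(a)\in H+p\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) If $x^{2p}f(y)f(z)=1$, then $v(f(y))+v(f(z))=-2pv(x)$ is at most $0$ and lies in $p\Gamma$. One summand is at most $0$, so it lies in $p\Gamma$ by \eqref{neg}. Hence both do.

(B) Put $\gamma=-v(x)>0$. Multiplying $a$ by a $p$-th power, we may assume $v(a)\in H$. Then $kp\gamma<v(a)\le(k+1)p\gamma$ for some $k\in\Z$, so $b=ax^{kp}$ satisfies $0<v(b)\le p\gamma$. Both $b$ and $(x^{2p}b)^{-1}$ lie in $\fm\subseteq f(K)$. Thus $b\in W_x$.
\end{proof}

The group $\Gamma$ is \emph{$p$-regular} if $\Gamma/H$ is $p$-divisible, that is $H+p\Gamma=\Gamma$, for every nonzero convex subgroup $H$.

\begin{theorem}\label{EA}
Assume \eqref{star}, and let $\Gamma$ be $p$-regular and not $p$-divisible. Then $\cO$ is defined by the ring formula
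\[
\exists a\,\forall u,y,z\ \bigl[a\ne0\ \wedge\ \neg\bigl(f(y)=au^p\ \wedge\ x^{2p}f(y)f(z)=1\bigr)\bigr].
\]
\end{theorem}

\begin{proof}
The formula says that $W_x$ misses some coset $aK^{\times p}$. If $x\in\cO$, then by Lemma~\ref{W}(A) any $a\in K^\times$ with $v(a)\notin p\Gamma$ will do. If $x\notin\cO$, then $W_x$ meets every coset by Lemma~\ref{W}(B).
\end{proof}

A group with a least positive element is not $p$-divisible. So Theorem~\ref{EA} covers all the fields of \cite[Proposition 3.6]{FP} and, by (iii), those of \cite[Corollary 3.8]{FP}. With $f=Y^2-Y$ it gives one formula for all henselian valuations with value group $\Z$, which is \cite[Theorem 1.4]{FP}.

\begin{theorem}\label{A}
Assume case {\rm(i)}. Suppose that $N=|F^\times/F^{\times p}|$ is finite and that $\Gamma$ has no nonzero $p$-divisible convex subgroup. Then $\cO$ is defined by
\[
\forall y_0,z_0,\dots,y_N,z_N\ \Bigl[\ \bigwedge_{i=0}^N x^{2p}f(y_i)f(z_i)=1\ \longrightarrow\ \bigvee_{i<j}P_p\bigl(f(y_i)f(y_j)^{p-1}\bigr)\Bigr].
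\]
\end{theorem}

\begin{proof}
The formula says that $W_x$ meets at most $N$ cosets of $K^{\times p}$. Since $1+\fm\subseteq K^p$, the group
\[
v^{-1}(p\Gamma)/K^{\times p}\cong\cO^\times/(\cO^\times)^p\cong F^\times/F^{\times p}
\]
has order $N$. So the formula holds for $x\in\cO$, by Lemma~\ref{W}(A). Now let $x\notin\cO$, and let $H$ be as in Lemma~\ref{W}(B). Convexity gives $H\cap p\Gamma=pH$, and $pH\ne H$ by hypothesis. Thus $H+p\Gamma\supsetneq p\Gamma$, and $W_x$ meets more than $N$ cosets.
\end{proof}

This proves \cite[Theorem 2.8]{FP}. The case $p=N=2$ gives \cite[Theorem 1.6]{FP}.

\section{Two negative statements}\label{s:neg}

Nothing in this section is used above. We first show that Theorem~\ref{main} has the least possible number of quantifiers.

\begin{proposition}\label{qf}
No quantifier-free $\LMac$-formula defines $\cO$ in all the valued fields of Theorem~\ref{main}.
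\end{proposition}

\begin{proof}
Let $\theta$ be quantifier-free. Its atomic subformulas have the form $g(x)=0$ or $P_n(g(x))$, with $g\in\Z[X]$. Put $k=\Q(\zeta_p)$ and $\xi=s^{-1}\in k((s))$. Let $E\subseteq k((s))$ be generated over $k(\xi)$ by one $n$-th root of $g(\xi)$ for each subformula $P_n(g(x))$ that $\xi$ satisfies in $k((s))$. An element of $E$ is an $n$-th power in $E((t))$ if and only if it is one in $E$. So $\theta(\xi)$ has the same truth value in $k((s))$, in $E$ and in $E((t))$.

Infinite finitely generated fields are Hilbertian \cite[Theorem 13.4.2]{FJ}, so both $k((s))$ and $E((t))$ satisfy the hypotheses of Theorem~\ref{main}. But $\xi\notin k[[s]]$, while $\xi\in E[[t]]$.
\end{proof}

Finally we verify the negative theorem of \cite{FP}, by carrying out its construction on the exponent groups. Products of ordered groups are lexicographic, with the leftmost factor dominant, and $F((G))$ is the field of Hahn series with exponents in $G$. We use three classical facts. Henselian valued fields of residue characteristic $0$ are elementarily equivalent if their residue fields and their value groups are (Ax--Kochen--Ershov, \cite[Theorem 4.6.4]{PD}). Nonzero divisible ordered abelian groups are elementarily equivalent \cite[Theorem 4.1.1]{PD}. Lexicographic products preserve elementary equivalence \cite{FV}.

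\begin{proposition}[{\cite[Proposition 4.6 and Theorem 1.5]{FP}}]
Let $(K,v)$ be henselian with $\ch F=0$, $F\equiv F((\Q))$ and $\Gamma\equiv\Q\times\Gamma$; for example, $K=\mathbb C((t))$. Then no existential $\LMac$-formula defines $\cO$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the divisible hull of $\Gamma$. The order embedding
\[
\iota\colon G_1=\Gamma\times\Q\longrightarrow G_2=\Delta\times\Q\times\Gamma,\qquad(\gamma,r)\longmapsto(\gamma,r,\gamma),
\]
satisfies $g\in nG_1\iff\iota(g)\in nG_2$ for all $n\geq1$. By Hensel's lemma, a series in $F((G_i))$ with leading term $ct^g$ is an $n$-th power if and only if $c$ is an $n$-th power in $F$ and $g\in nG_i$. So $\iota$ induces an $\LMac$-embedding $F((G_1))\to F((G_2))$.

Give $F((G_1))=F((\Q))((\Gamma))$ the Hahn valuation with value group $\Gamma$ and residue field $F((\Q))$. Give $F((G_2))$ the Hahn valuation with value group $G_2\equiv\Q\times\Gamma$ and residue field $F$. Both are elementarily equivalent to $(K,v)$, so a formula defining $\cO$ defines both valuation rings. The element $t^{(0,-1)}$ lies in the first ring, but its image $t^{(0,-1,0)}$ does not lie in the second. Since embeddings preserve existential formulas, the formula is not existential.
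\end{proof}

\begin{thebibliography}{CDLM}

\bibitem[AB]{AB} S. Anscombe and B. Boissonneau, \emph{Elimination results for tame fields with finite residue fields}, arXiv:2604.26129 (2026).

\bibitem[AF]{AF} S. Anscombe and A. Fehm, \emph{Characterizing diophantine henselian valuation rings and valuation ideals}, Proc. London Math. Soc. 115 (2017), 293--322.

\bibitem[Ax]{Ax} J. Ax, \emph{On the undecidability of power series fields}, Proc. Amer. Math. Soc. 16 (1965), 846.

\bibitem[CDLM]{CDLM} R. Cluckers, J. Derakhshan, E. Leenknegt and A. Macintyre, \emph{Uniformly defining valuation rings in Henselian valued fields with finite or pseudo-finite residue fields}, Ann. Pure Appl. Logic 164 (2013), 1236--1246.

\bibitem[EP]{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem[Fe]{Fe} A. Fehm, \emph{Existential $\emptyset$-definability of henselian valuation rings}, J. Symbolic Logic 80 (2015), 301--307.

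\bibitem[FJ]{FJ} M. D. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[FP]{FP} A. Fehm and A. Prestel, \emph{Uniform definability of henselian valuation rings in the Macintyre language}, Bull. London Math. Soc. 47 (2015), 693--703. Numbering follows arXiv:1408.4816.

\bibitem[FV]{FV} S. Feferman and R. L. Vaught, \emph{The first order properties of products of algebraic systems}, Fund. Math. 47 (1959), 57--103.

\bibitem[Ho]{Ho} J. Hong, \emph{Definable non-divisible Henselian valuations}, Bull. London Math. Soc. 46 (2014), 14--18.

\bibitem[K95]{K95} J. Koenigsmann, \emph{$p$-Henselian fields}, Manuscripta Math. 87 (1995), 89--99.

\bibitem[K16]{K16} J. Koenigsmann, \emph{Defining $\Z$ in $\Q$}, Ann. of Math. 183 (2016), 73--93.

\bibitem[PD]{PD} A. Prestel and C. N. Delzell, \emph{Mathematical Logic and Model Theory}, Springer, 2011.

\bibitem[Po]{Po} B. Poonen, \emph{Characterizing integers among rational numbers with a universal-existential formula}, Amer. J. Math. 131 (2009), 675--682.

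\bibitem[Pr]{Pr} A. Prestel, \emph{Definable henselian valuation rings}, J. Symbolic Logic 80 (2015), 1260--1267.

\end{thebibliography}

\end{document}
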